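\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Second-Level Concavity by One Contour Integral]
{Second-Level Concavity of the Riemann $\Xi$ Kernel by One Contour Integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $s(t)=\Phi(\sqrt t)$, where $\Phi$ is the theta kernel of the Riemann
$\Xi$-function, and let $f=s'^2-ss''$. The Csordas--Dimitrov conjecture states
that $(\log f)''<0$ on $(0,\infty)$. Planat and Sol\'e (2026) gave two
computer-assisted proofs. We give a short proof that can be checked by hand and
treats all $t>0$ at once. Cauchy's formula on a half-strip writes $-(\log s)''$
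as the sum of a hyperbolic term, a positive Stieltjes integral, and a small tail.
One elementary estimate for each term yields a linear differential inequality
that implies the conjecture. Besides the series defining $\Phi$, the proof uses
only the fact that $\Phi$ is even.
\end{abstract}

\maketitle

\section{The concavity conjecture and the main theorem}
Up to scaling, the Riemann $\Xi$-function is the cosine transform of
\begin{equation}\label{eq:Phi}
 \Phi(r)=\sum_{m=1}^{\infty}\pi m^2\bigl(2\pi m^2e^{4r}-3\bigr)
 \exp\bigl(5r-\pi m^2e^{4r}\bigr).
\end{equation}
The series is holomorphic for $|\Im r|<\pi/8$, and its terms are positive for
$r\ge0$. Jacobi's transformation formula implies $\Phi(-r)=\Phi(r)$; see
\cite[Theorem~4.1]{Csordas2015} for these classical facts. Write
\[
 s(t)=\Phi(\sqrt t),\qquad f(t)=s'(t)^2-s(t)s''(t).
\]
Csordas and Varga \cite{CV1988} showed that $f>0$ on $(0,\infty)$. Csordas and
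Dimitrov \cite[Problem~3.3]{CD2000} proposed the next inequality,
\begin{equation}\label{eq:CD}
 \boxed{\qquad(\log f)''(t)<0\qquad(t>0),\qquad}
\end{equation}
which is also Open Problem~4.14 in \cite{Csordas2015}. It was first proved by
Planat and Sol\'e \cite{PS2026}, using interval arithmetic. We give a simpler
proof of their theorem, and obtain the positivity of $f$ along the way.

\begin{theorem}[Csordas--Dimitrov conjecture; Planat--Sol\'e]\label{thm:main}
For every $t>0$ we have $f(t)>0$ and $(\log f)''(t)<0$.
\end{theorem}

There are three steps:
\begin{enumerate}
\item[(I)] the theorem is reduced to a linear inequality for a rescaling $h$ of
$-(\log s)''$;
\item[(II)] a contour integral splits $h$ into three terms, each regular at $t=0$;
\item[(III)] each term is bounded uniformly in $t$.
\end{enumerate}
Two ingredients are borrowed. The separation of the first theta summand from
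the rest is standard \cite{CNV1986,CV1988}, and we use it in the multiplicative
form found in \cite[Section~4]{PS2026}. The comparison of $\Phi(r)$ with the
even function $\exp(-2\pi\cosh4r)$ comes from P\'olya \cite{Polya1926}.

\section{A linear curvature inequality}
For $\tau>0$ define
\[
 g(\tau)=-\log\Phi(\sqrt\tau/4),\qquad h(\tau)=g''(\tau).
\]

\begin{proposition}[Linear inequality]\label{prop:linear}
On $(0,\infty)$,
\begin{equation}\label{eq:linear}
 \boxed{\qquad h>0,\qquad h''-2h<-\tfrac12.\qquad}
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Proposition~\ref{prop:linear}]
Put $\tau=16t$. Then $s(t)=e^{-g(\tau)}$, so
\[
 f(t)=-s(t)^2(\log s)''(t)=256\,e^{-2g(\tau)}h(\tau)>0.
\]
Taking the logarithm and differentiating twice, we find
\[
 \frac{(\log f)''(t)}{256}
 =-2h+\frac{h''}h-\Bigl(\frac{h'}h\Bigr)^2
 <-2h+\frac{2h-\frac12}{h}
 =-\frac{(2h-1)^2}{2h}\le0.\qedhere
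\]
\end{proof}

\section{Integral representation: one formula on the whole half-line}
Fix
\[
 b=\frac\pi3,\qquad c=\frac3{2\pi}<\frac12,\qquad
 S=\{z\in\mathbb C:\ \Re z\ge0,\ |\Im z|\le b\}.
\]
All complex logarithms are principal.

\subsection{The first summand and the tail}
With $q=ce^{-z}$, set
\begin{align*}
 w(z)&=\frac94z+\pi e^{-z}+\log(1-q)&&(\Re z\ge0),\\
 \varepsilon(z)&=\sum_{m\ge2}m^4\,\frac{1-q/m^2}{1-q}\,e^{-(m^2-1)\pi e^z}
 &&(z\in S).
\end{align*}
Factoring the term $m=1$ out of \eqref{eq:Phi} gives
\begin{equation}\label{eq:factor}
 \Phi(z/4)=2\pi^2\,e^{-2\pi\cosh z}\,e^{w(z)}\bigl(1+\varepsilon(z)\bigr)
 \qquad(z\in S).
\end{equation}

\begin{lemma}[Tail bound]\label{lem:tail}
On $S$ we have $|\varepsilon|<1/3$. Hence $\ell=\log(1+\varepsilon)$ is bounded
on $S$ and holomorphic near $S$. On the upper edge of $S$,
\begin{equation}\label{eq:ell}
 |\ell(u+ib)|\le\Bigl(\log\frac65\Bigr)
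 \exp\Bigl(-\frac{3\pi}2u-\frac{3\pi}4u^2\Bigr)\qquad(u\ge0).
\end{equation}
\end{lemma}

\begin{proof}
In the following series the ratio of consecutive terms is at most
$(3/2)^4e^{-5\pi/2}<0.002$, so
\[
 \sum_{m\ge2}m^4e^{-(m^2-1)\pi/2}<\frac{16e^{-3\pi/2}}{0.998}
 <0.1441<\frac{\sqrt3}{12}.
\]
Let $z\in S$, $u=\Re z$, and $x=\exp\bigl(-\frac{3\pi}2(e^u-1)\bigr)\le1$.
Since $\Re e^z\ge e^u/2$ and $m^2-1\ge3$,
\[
 \sum_{m\ge2}m^4\bigl|e^{-(m^2-1)\pi e^z}\bigr|\le\frac{\sqrt3}{12}\,x.
\]
Since $|q|<1/2$, the factors $(1-q/m^2)/(1-q)$ have modulus at most $9/4$.
Thus $|\varepsilon|\le3\sqrt3/16<1/3$.

On the upper edge, $q$ has argument $-\pi/3$. For $0\le p\le1$,
\[
 |1-pe^{-i\pi/3}|^2=1-p+p^2\in[3/4,1],
\]
so there the same factors have modulus at most $2/\sqrt3$, and
$|\varepsilon|\le x/6$. By convexity,
$|\ell|\le-\log(1-x/6)\le x\log\frac65$. Now use $e^u-1\ge u+u^2/2$.
\end{proof}

\subsection{The contour integral}
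For real $\theta$ let $J(\theta)=\Im w(i\theta)$. Explicitly,
\begin{equation}\label{eq:J}
 J=j+\alpha,\qquad j(\theta)=\frac94\theta-\pi\sin\theta,\qquad
 \alpha(\theta)=\arctan\frac{c\sin\theta}{1-c\cos\theta}.
\end{equation}

\begin{proposition}[Three-term formula]\label{prop:rep}
For every $\tau>0$ we have $h=h_0+h_1+h_2$, where
\begin{equation}\label{eq:rep}
 \boxed{\quad\begin{aligned}
 h_0(\tau)&=2\pi\frac{\D^2}{\D\tau^2}\cosh\sqrt\tau,\\
 h_1(\tau)&=\frac4\pi\int_b^\infty
   \frac{\theta J(\theta)}{(\tau+\theta^2)^3}\,\D\theta,\\
 h_2(\tau)&=-\frac4\pi\Im\int_{ib}^{ib+\infty}
   \frac{z\,\ell(z)}{(\tau-z^2)^3}\,\D z.
 \end{aligned}\quad}
\end{equation}
The last integral runs along the upper edge of $S$.
\end{proposition}

\begin{proof}
The function $W=w+\ell$ is holomorphic near $S$, is $O(1+|z|)$ on $S$, and
satisfies $W(\bar z)=\overline{W(z)}$. For $|\theta|\le b$, the evenness of
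$\Phi$ and \eqref{eq:factor} show that $W(i\theta)-W(-i\theta)\in2\pi i\mathbb Z$.
This difference is continuous and vanishes at $\theta=0$, so
\begin{equation}\label{eq:even}
 W(i\theta)=W(-i\theta)\qquad(|\theta|\le b).
\end{equation}

Take $X>\sqrt\tau$, and let $\Gamma$ be the positively oriented boundary of the
rectangle $S\cap\{\Re z\le X\}$. It encloses $\sqrt\tau$ but not $-\sqrt\tau$.
Hence
\[
 W(\sqrt\tau)=\frac1{2\pi i}\oint_\Gamma\frac{2z\,W(z)}{z^2-\tau}\,\D z.
\]
By \eqref{eq:factor},
$g(\tau)=2\pi\cosh\sqrt\tau-W(\sqrt\tau)-\log(2\pi^2)$. Two differentiations give
\[
 h(\tau)-h_0(\tau)=\frac1{2\pi i}\oint_\Gamma
 \frac{4z\,W(z)}{(\tau-z^2)^3}\,\D z.
\]
On the left side of the rectangle the integrand is odd, by \eqref{eq:even}, so
this side contributes nothing. The contribution of the right side tends to zero
as $X\to\infty$. The integrals along the two horizontal sides, both taken from
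left to right, are complex conjugates. Therefore
\[
 h(\tau)-h_0(\tau)=-\frac4\pi\Im\int_{ib}^{ib+\infty}
 \frac{z\,(w(z)+\ell(z))}{(\tau-z^2)^3}\,\D z.
\]
The part containing $\ell$ is $h_2$. In the part containing $w$, the integrand
is holomorphic and $O(|z|^{-4})$ in the whole quadrant $\Re z\ge0$, $\Im z\ge b$.
We may thus rotate the path onto the ray $z=i\theta$, $\theta\ge b$. There
$z\,\D z=-\theta\,\D\theta$, and the result is $h_1$.
\end{proof}

\section{Proof of the linear inequality: three estimates}
The integrals in \eqref{eq:rep} and their $\tau$-derivatives converge locally
uniformly, so we may differentiate under the integral sign. For $v=\tau-z^2$,
\begin{equation}\label{eq:K}
 \Bigl(\frac{\partial^2}{\partial\tau^2}-2\Bigr)\frac1{v^3}=2K(v),
 \qquad K(v)=\frac{6-v^2}{v^5}.
\end{equation}
Each of the next three lemmas holds for all $\tau>0$.

\subsection{The hyperbolic term}
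\begin{lemma}\label{lem:h0}
We have $h_0\ge\pi/6$ and $h_0''-2h_0<-1.04$.
\end{lemma}

\begin{proof}
The power series of $\cosh$ gives
\[
 h_0(\tau)=\sum_{n\ge0}a_n\frac{\tau^n}{n!},\qquad
 a_n=2\pi\frac{(n+2)!}{(2n+4)!},\qquad
 \frac{a_{n+1}}{a_n}=\frac1{4n+10}.
\]
Thus $h_0\ge a_0=\pi/6$. Also $a_{n+2}\le a_n/140$, so $h_0''\le h_0/140$ and
\[
 2h_0-h_0''\ge\Bigl(2-\frac1{140}\Bigr)\frac\pi6=\frac{93\pi}{280}>1.04.\qedhere
\]
\end{proof}

\subsection{The Stieltjes term}
\begin{lemma}\label{lem:h1}
We have $h_1>0$ and $h_1''-2h_1<0.224$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{eq:Jbounds}
 J(\theta)>0\quad(\theta\ge b),\qquad
 J(\theta)<\theta^5/8\quad(b\le\theta\le\pi/2).
\end{equation}
In \eqref{eq:J}, $\alpha$ is the argument of a point at distance $c$ from $1$,
so $|\alpha|\le\arcsin c<1/2$.

On $[b,\pi/2]$ the function $j$ increases, so $j\ge j(b)>-0.37$, while
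$\alpha\ge\arctan(c\sqrt3/2)>0.39$. On $[\pi/2,\pi]$ we have $j\ge\pi/8$ and
$\alpha\ge0$. Beyond $\pi$ we have $j\ge5\pi/4>|\alpha|$. This proves the first
bound.

For the second, put $D(\theta)=\theta^5/8-j(\theta)-1/2$. Then $D(b)>0.02$ and
$D'(b)>0.07$. Since $(\sin\theta)/\theta$ decreases on $[b,\pi/2]$, there
\[
 D''(\theta)=\frac52\theta^3-\pi\sin\theta
 \ge\frac\theta2\bigl(5b^2-3\sqrt3\bigr)>0.
\]
Hence $D>0$ on this interval, and \eqref{eq:Jbounds} follows. In particular
$h_1>0$.

The function $K$ is positive and decreasing on $(0,\sqrt6)$ and is nonpositive
on $[\sqrt6,\infty)$. So $K(\tau+\theta^2)\le\max\{K(\theta^2),0\}$. Since
$6^{1/4}<\pi/2$, \eqref{eq:K} and \eqref{eq:Jbounds} give
\begin{align*}
 h_1''-2h_1
 &=\frac8\pi\int_b^\infty\theta J(\theta)K(\tau+\theta^2)\,\D\theta\\
 &\le\frac1\pi\int_b^{6^{1/4}}\Bigl(\frac6{\theta^4}-1\Bigr)\D\theta
 =\frac{54}{\pi^4}+\frac13-\frac{4\cdot6^{1/4}}{3\pi}<0.224.\qedhere
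\end{align*}
\end{proof}

\subsection{The tail term}
\begin{lemma}\label{lem:h2}
We have $|h_2|<0.05$ and $|h_2''-2h_2|<0.316$.
\end{lemma}

\begin{proof}
Let $z=u+ib$ with $u\ge0$, and let $v=\tau-z^2$. Then
\begin{equation}\label{eq:v}
 |v|=|z-\sqrt\tau|\,|z+\sqrt\tau|\ge b|z|\ge b^2>1.
\end{equation}
In particular $|z/v^3|<1$, and \eqref{eq:ell} gives
$|h_2|\le\frac4\pi\cdot\frac2{3\pi}\log\frac65<0.05$.

Put $\rho=|v|^2\ge b^4$. Since $\Im v=-2bu$,
\[
 |6-v^2|^2=(6-\rho)^2+24(\Im v)^2=(6-\rho)^2+96b^2u^2.
\]
On $\rho\ge b^4$ the function $|6-\rho|/\rho^2$ is largest at $\rho=b^4$:
it exceeds $1$ there, decreases until $\rho=6$, and stays below $1/6$ afterwards.
Using $|z|\le|v|/b$ from \eqref{eq:v}, we obtain
\[
 |zK(v)|^2\le\frac{(6-\rho)^2+96b^2u^2}{b^2\rho^4}
 \le\frac{(6-b^4)^2+96b^2u^2}{b^{18}}
 \le3.2^2\,(1+4.6u^2).
\]
The last step uses $b^2<1.1$, $b^4>1.2$ and $b^9>1.5$. As $4.6<3\pi/2$, it
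follows that
\[
 |zK(v)|\le3.2\exp\Bigl(\frac{3\pi}4u^2\Bigr).
\]
This exponential cancels the Gaussian factor in \eqref{eq:ell}. By \eqref{eq:K},
\[
 |h_2''-2h_2|\le\frac8\pi\cdot3.2\,\Bigl(\log\frac65\Bigr)
 \int_0^\infty e^{-3\pi u/2}\,\D u
 =\frac{256}{15\pi^2}\log\frac65<0.316.\qedhere
\]
\end{proof}

\subsection{Completion of the proof}
By Proposition~\ref{prop:rep} and Lemmas~\ref{lem:h0}--\ref{lem:h2}, for every
$\tau>0$,
\[
 h>\frac\pi6-0.05>0,\qquad
 h''-2h<-1.04+0.224+0.316=-\frac12.
\]
This proves Proposition~\ref{prop:linear}, and with it Theorem~\ref{thm:main}.
\qed

\section{Comparison with the earlier proofs}
The difficulty in \eqref{eq:CD} lies near $t=0$. The first summand of
\eqref{eq:Phi} is not even. After the substitution $r=\sqrt t$, its derivatives
blow up at the origin, and the tail must cancel them. A termwise estimate on the
real axis therefore fails for small $t$.

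The two proofs in \cite{PS2026}, the only earlier ones we know, handle
$t\le0.022$ with a Taylor polynomial of degree $90$. It is built from $40$ theta
summands and evaluated in interval arithmetic on $220$ subintervals. The shorter
proof then treats three more ranges, using Bernstein certificates and tail
bounds. The longer one combines Jacobi's differential equation with further
interval certificates. Both quote the inequality $f>0$.

Here the cancellation takes place exactly, when \eqref{eq:even} removes the left
side of the contour. Only then is the first summand separated from the tail.
On the remaining paths $|\tau-z^2|\ge b^2$, so the origin needs no special
treatment, and no derivative of the tail has to be estimated. Because
\eqref{eq:linear} is linear, the three bounds can simply be added.

\section{Tur\'an inequalities and scope}
Let
\[
 \gamma_k=\frac{k!}{(2k)!}\int_0^\infty r^{2k}\Phi(r)\,\D r,\qquad
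 T_k=\gamma_k^2-\gamma_{k-1}\gamma_{k+1}.
\]
Csordas and Dimitrov \cite{CD2000} showed that \eqref{eq:CD} implies the double
Tur\'an inequalities $T_k^2\ge T_{k-1}T_{k+1}$ for $k\ge2$. This consequence,
already drawn in \cite{PS2026}, thus no longer depends on the certificates of
that paper. Liu and Mao \cite{LM2026} have since proved, with computer
assistance, that the differently normalized sequence $\gamma_k/k!$ is infinitely
log-concave. These coefficient inequalities are necessary conditions for the
Riemann Hypothesis, about which we claim nothing.

\section{Numerical checklist}
The proof compares only closed-form constants. Their values are collected here,
truncated after the last digit shown.
\begin{enumerate}
\item Powers of $b$:
\[
 b^2=1.0966\ldots,\quad b^4=1.2025\ldots,\quad
 b^5=1.2593\ldots,\quad b^9=1.5144\ldots.
\]
\item For Lemma~\ref{lem:tail}:
\begin{gather*}
 (3/2)^4e^{-5\pi/2}=0.00196\ldots,\qquad 16e^{-3\pi/2}=0.14373\ldots,\\
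 \sqrt3/12=0.14433\ldots.
\end{gather*}
\item For Lemma~\ref{lem:h1}:
\begin{gather*}
 c=0.4774\ldots,\quad \sin\tfrac12=0.4794\ldots,\quad
 \arctan(c\sqrt3/2)=0.392\ldots,\\
 j(b)=-0.3645\ldots,\quad D(b)=0.021\ldots,\quad D'(b)=0.072\ldots,\\
 6^{1/4}=1.56508\ldots.
\end{gather*}
\item The three final constants:
\begin{gather*}
 \frac{93\pi}{280}=1.0434\ldots,\qquad
 \frac{54}{\pi^4}+\frac13-\frac{4\cdot6^{1/4}}{3\pi}=0.2234\ldots,\\
 \frac{256}{15\pi^2}\log\frac65=0.3152\ldots.
\end{gather*}
\end{enumerate}

\section*{Use of artificial intelligence}
The argument and the text were produced by Claude, an AI model. No numerical or
symbolic software was run.

\end{document}
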